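\documentclass[reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amssymb,amsthm,mathtools,xcolor}
\usepackage[centertableaux]{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\wdt}{width}
\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\cyl}{\mathfrak{C}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\schurS}{\mathrm{s}}
\newcommand{\powersum}{\mathrm{p}}

\title[The cylindric Murnaghan--Nakayama rule]{A short proof of the cylindric Murnaghan--Nakayama rule}
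\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Murnaghan--Nakayama rule for
cylindric Schur functions, in the form due to P.~Alexandersson and
E.~Kantarc\i{} O\u{g}uz. The proof rests on counting the ways to cut a diagram
into one horizontal and one vertical strip. Stacked ribbons then appear, with
their signs and widths, as the terms of a geometric series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cylindric Schur functions (see Definition~\ref{def:schur}) enumerate
semistandard tableaux on a cylinder. A.~Postnikov~\cite{Postnikov} used them to
describe the quantum cohomology of Grassmannians. They include the skew Schur
functions, whose power-sum expansion is given by the Murnaghan--Nakayama
rule~\cite{Murnaghan,Nakayama}.

\subsection{The cylindric Murnaghan--Nakayama rule}

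P.~Alexandersson and E.~Kantarc\i{} O\u{g}uz \cite[Thm.~16]{AK} extended this
rule to all cylindric diagrams, with \emph{stacked ribbons} in place of ribbons.
Their proof uses quasisymmetric power sums, a theorem on $P$-partitions
from~\cite{AS}, and a sequence of sign-reversing involutions with several cases.

A rule of the same kind had been found by C.~Korff and D.~Palazzo~\cite{KP}.
They take matrix elements of a Cauchy identity on alternating tensors. On this
route one encodes shapes as wedge products, reorders the factors with signs, and
translates the outcome back into ribbons. Korff \cite[Lem.~5.3]{Korff} gave a
Hecke algebra deformation using the six-vertex model. For ribbons too short to
encircle the cylinder, see also the quantum cohomology rule of A.~Morrison and
F.~Sottile~\cite{MS}.

In Theorem~\ref{thm:MN} we prove the rule of \cite{AK} for every cylindric
diagram, working only with the boxes of the diagram. The proof uses no
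involutions, determinants or wedge products. It quotes no earlier result, not
even the classical rule or the symmetry of cylindric Schur functions. One
formula for the height in \cite{AK} needs a correction, which is explained in
Remark~\ref{rem:height}.

\subsection{Horizontal and vertical strips}

Let $H(u)$ and $E(v)$ be the operators adding a horizontal and a vertical strip.
Each entry of $H(u)E(v)$ is a product with one factor for each box
(Lemma~\ref{lem:cut}). At $u=t$, $v=-t$, this product detects loop ribbons, and
its derivative detects ribbons. The quotient of the two is the logarithmic
derivative of $H$, and expanding it reproduces the definition of a stacked
ribbon.

The ingredients have a history. Covering a cylindric diagram by two strips goes
back to Postnikov \cite[Lem.~9.1]{Postnikov}, and \eqref{eq:value} and
\eqref{eq:commute} below are versions of his relations in the affine
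nil-Temperley--Lieb algebra. The weight in Lemma~\ref{lem:cut} is essentially
A.~Ram's weight for broken ribbons~\cite{Ram}. Its cylindric form appears in
\cite{Korff}, where the transfer matrix is also renormalized, by a factor
taken from the rim hook algorithm. Power sums were extracted from such strip
operators by S.~Fomin and C.~Greene~\cite{FG}, and in the affine setting, for
degrees below the period, by J.~Bandlow, A.~Schilling and
M.~Zabrocki~\cite{BSZ}. The contribution of this note is that the two-strip
count alone gives the whole rule, in all degrees.

\section{Preliminaries}

\subsection{Cylindric diagrams}

Fix integers $x,y\geq 1$, and put $n\coloneqq x+y$ and $\delta\coloneqq(1,1)$.
The \defin{boxes} of the cylinder are the elements of
$\cyl_{x,y}\coloneqq\setZ^2/\setZ(x,-y)$. We draw them in French convention and
give them the partial order generated by $p<p+(1,0)$ and $p<p+(0,1)$.
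A \defin{shape} is an order ideal other than $\emptyset$ and $\cyl_{x,y}$. In
the language of \cite{AK}, it is the set of boxes below a boundary loop.
A \defin{cylindric diagram} is a difference
$D=\lambda/\kappa\coloneqq\lambda\setminus\kappa$ of shapes
$\kappa\subseteq\lambda$. It is convex: if $p<q<r$ and $p,r\in D$, then
$q\in D$.

The residue of $i-j$ modulo $n$ sorts the boxes $(i,j)$ into $n$
\defin{diagonals}. Each diagonal is a chain $\{p+k\delta:k\in\setZ\}$, and any
box of the cylinder lies between two members of this chain. Hence a shape has a
largest box on each diagonal. It follows that diagrams are finite, and that
\begin{equation}\label{eq:shift}
\lambda/\kappa\text{ has exactly one box on each diagonal}
\iff \lambda=\kappa+\delta.
\end{equation}
We call $D$ \defin{thin} if it has at most one box on each diagonal. By
convexity, this says that $D$ contains no $2{\times}2$ block
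$\{p,\,p+(1,0),\,p+(0,1),\,p+\delta\}$.

From each $p\in D$ we draw a \defin{horizontal arrow} to $p+(1,0)$ if that box is
in $D$, and a \defin{vertical arrow} to $p-(0,1)$ if that box is in $D$. Thus
arrows point right or down, from their \defin{tail} to their \defin{head}. Let
$a(D)$ and $b(D)$ be the numbers of horizontal and vertical arrows, and put
\[
c(D)\coloneqq|D|-a(D)-b(D).
\]
We say that $D$ is a \defin{horizontal strip} if $b(D)=0$, and a
\defin{vertical strip} if $a(D)=0$.

\begin{definition}\label{def:schur}
A \defin{cylindric semistandard tableau} on $D$ is a map
$T\colon D\to\{1,2,\dotsc\}$ which increases weakly to the right along rows and
strictly up columns. The \defin{cylindric Schur function} in the variables
$\xvec=(x_1,x_2,\dotsc)$ is
\[
\schurS_D(\xvec)\coloneqq\sum_T\prod_{p\in D}x_{T(p)},
\]
summed over all such tableaux.
\end{definition}

An order-preserving map $f\colon\lambda/\kappa\to\{1,\dotsc,m\}$ is the same as
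a chain of shapes
\begin{equation}\label{eq:chain}
\kappa=\nu_0\subseteq\nu_1\subseteq\dotsb\subseteq\nu_m=\lambda,
\qquad \nu_j/\nu_{j-1}=f^{-1}(j).
\end{equation}
It is a semistandard tableau exactly when every step is a horizontal strip.

\subsection{Ribbons}

A \defin{ribbon} is a non-empty, connected, thin diagram, and a
\defin{loop ribbon} is a ribbon with $n$ boxes. The \defin{height} of a ribbon
$F$ is $\height(F)\coloneqq b(F)$. Its \defin{width} is $x$ if $F$ is a loop
ribbon, and is set to $1$ otherwise.

\begin{lemma}\label{lem:thin}
Let $D=\lambda/\kappa$ be a cylindric diagram.
\begin{enumerate}
\item $D$ is a loop ribbon if and only if $\lambda=\kappa+\delta$. In this case
$a(D)=x$, $b(D)=y$ and $c(D)=0$.
\item If $D$ is thin, then no two arrows have the same tail or the same head.
\item If $D$ is thin and not a loop ribbon, then $c(D)$ is its number of
connected components.
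\end{enumerate}
\end{lemma}

\begin{proof}
Every arrow leads from one diagonal to the next, which gives (2). So the
components of a thin diagram are directed paths and directed cycles, and $c(D)$
counts the paths. A cycle visits all $n$ diagonals, so a thin diagram containing
a cycle equals that cycle and is a loop ribbon. This gives (3).

A loop ribbon satisfies $\lambda=\kappa+\delta$ by \eqref{eq:shift}. Conversely,
let $\lambda=\kappa+\delta$, so that $D$ is thin with $n$ boxes. For $p\in D$,
the box $q=p-(0,1)$ lies in $D$ or in $\kappa$. In the second case
$p+(1,0)=q+\delta$ lies in $\lambda$, and hence in $D$. So every box is a tail,
and $D$ contains a cycle. Thus $D$ is a single cycle and a loop ribbon. The total
displacement $(a(D),-b(D))$ along the cycle is a multiple of $(x,-y)$, and it
equals $(x,-y)$ because $a(D)+b(D)=n$.
\end{proof}

\section{Strip operators}

Consider rational matrices indexed by shapes, whose $(\kappa,\lambda)$ entry
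vanishes unless $\kappa\subseteq\lambda$. There are only finitely many shapes
between two given ones, so these matrices form an associative $\setQ$-algebra
with identity $I$. We define four power series over this algebra by listing
their non-zero entries, where $D=\lambda/\kappa$:
\begin{align*}
H(t)_{\kappa\lambda}&\coloneqq t^{|D|}
  &&\text{if $D$ is a horizontal strip,}\\
E(t)_{\kappa\lambda}&\coloneqq t^{|D|}
  &&\text{if $D$ is a vertical strip,}\\
R(t)_{\kappa\lambda}&\coloneqq(-1)^{\height(D)}\wdt(D)\,t^{|D|}
  &&\text{if $D$ is a ribbon,}\\
L_{\kappa\lambda}&\coloneqq 1
  &&\text{if $D$ is a loop ribbon.}
\end{align*}
Both $H(t)$ and $E(t)$ have constant term $I$ and are therefore invertible. By
\eqref{eq:chain},
\begin{equation}\label{eq:transfer}
\schurS_{\lambda/\kappa}(x_1,\dotsc,x_m)
=\bigl(H(x_1)\dotsm H(x_m)\bigr)_{\kappa\lambda}.
\end{equation}

\begin{lemma}\label{lem:cut}
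For every cylindric diagram $D=\lambda/\kappa$,
\[
\bigl(H(u)E(v)\bigr)_{\kappa\lambda}
=\bigl(E(v)H(u)\bigr)_{\kappa\lambda}
=\begin{cases}
u^{a(D)}v^{b(D)}(u+v)^{c(D)}&\text{if $D$ is thin,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
A term of $(H(u)E(v))_{\kappa\lambda}$ is a labeling of the boxes of $D$ by $u$
and $v$, weighted by the product of the labels. The requirement is that the
$u$'s form an order ideal of $D$, with no two $u$'s vertically adjacent and no
two $v$'s horizontally adjacent. In other words, two adjacent boxes in a row read
$uu$ or $uv$ from the left, and two adjacent boxes in a column read $vv$ or $vu$
from the top. This says exactly that
\begin{quote}
the tail of each horizontal arrow has label $u$, and the tail of each vertical
arrow has label $v$.
\end{quote}
If $D$ is not thin, then the upper left box of a $2{\times}2$ block needs both
labels, so there is no labeling. If $D$ is thin, then the tails are distinct, so
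$a(D)$ labels must be $u$, another $b(D)$ must be $v$, and the remaining $c(D)$
are free.

For $E(v)H(u)$ the $v$'s form the order ideal. The allowed pairs are then $uu$
and $vu$ from the left, and $vv$ and $uv$ from the top. The same argument
applies, with heads in place of tails and the lower right box in place of the
upper left one.
\end{proof}

\begin{example}
The ribbon below has weight $u^3v^2(u+v)$. Its labelings are shown for
$H(u)E(v)$ on the left and for $E(v)H(u)$ on the right, with $\ast$ marking the
free box.
\[
\ytableausetup{boxsize=1.1em}
\begin{ytableau}
u & v\\
\none & v\\
\none & u & u & \ast
\end{ytableau}
\qquad\qquad
\begin{ytableau}
\ast & u\\
\none & v\\
\none & v & u & u
\end{ytableau}
\]
\end{example}

\begin{corollary}
We have
\begin{align}
H(t)E(-t)&=I+(-1)^yt^nL,\label{eq:value}\\
tH'(t)E(-t)&=R(t),\label{eq:derivative}\\
H(u)H(t)&=H(t)H(u).\label{eq:commute}
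\end{align}
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:thin} and~\ref{lem:cut}, the entry of $H(u)E(v)$ belonging to
$D$ is
\[
\begin{cases}
1&\text{if $D$ is empty,}\\
u^xv^y&\text{if $D$ is a loop ribbon,}\\
u^{a(D)}v^{\height(D)}(u+v)&\text{if $D$ is any other ribbon,}
\end{cases}
\]
and it is divisible by $(u+v)^2$ in all other cases. Setting $(u,v)=(t,-t)$
gives \eqref{eq:value}. Applying $u\,\partial/\partial u$ before this
substitution turns the three entries into $0$, $(-1)^yx\,t^n$ and
$(-1)^{\height(D)}t^{|D|}$, and all others into $0$. This is
\eqref{eq:derivative}.

Translation preserves horizontal strips, so
\[
\bigl(LH(u)\bigr)_{\kappa\lambda}=H(u)_{\kappa+\delta,\lambda}
=H(u)_{\kappa,\lambda-\delta}=\bigl(H(u)L\bigr)_{\kappa\lambda}.
\]
By Lemma~\ref{lem:cut}, $H(u)$ also commutes with $E(-t)$. Hence it commutes
with $H(t)=(I+(-1)^yt^nL)E(-t)^{-1}$.
\end{proof}

\section{The Murnaghan--Nakayama rule}

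\subsection{Stacked ribbons}

Following \cite[Sec.~4.1]{AK}, we call $D=\lambda/\kappa$ a
\defin{stacked ribbon} if a ribbon $F$ remains after $\ell\geq0$ loop ribbons
have been peeled off its outer boundary. By Lemma~\ref{lem:thin}, this means
that $F=(\lambda-\ell\delta)/\kappa$ is a ribbon. Both $\ell$ and $F$ are
determined by $D$, since $|D|=\ell n+|F|$ and $1\leq|F|\leq n$. We set
\begin{equation}\label{eq:height}
\height(D)\coloneqq\ell(y+1)+\height(F),\qquad \wdt(D)\coloneqq\wdt(F).
\end{equation}
Thus the width is $x$, the number of columns, if $D$ is \defin{pure} (meaning
that $F$ is a loop ribbon too), and it is $1$ otherwise.

\begin{remark}\label{rem:height}
In \cite[Sec.~4.1]{AK} the height is printed as $\ell y+\height(F)$. However, the
exponent obtained in the appendix of that paper is the one in \eqref{eq:height},
and so is the height used in \cite[Ex.~17]{AK}. The extra term $\ell$ is
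necessary. For $x=y=1$, a diagram with three boxes has $\ell=1$ and
$\height(F)=0$. Its cylindric Schur function is the elementary symmetric
function $\mathrm{e}_3$, in which $\powersum_3/3$ has coefficient $+1$.
\end{remark}

For $r\geq1$, let $P_r$ be the matrix whose $(\kappa,\lambda)$ entry is
$(-1)^{\height(D)}\wdt(D)$ if $D=\lambda/\kappa$ is a stacked ribbon with $r$
boxes, and $0$ otherwise.

\begin{proposition}\label{prop:log}
We have $\sum_{r\geq1}P_rt^r=tH'(t)H(t)^{-1}$.
\end{proposition}

\begin{proof}
A stacked ribbon is, in a unique way, a ribbon followed by $\ell$ loop ribbons.
Each of these loops contributes $n$ boxes and the sign $(-1)^{y+1}$. Therefore
\[
\sum_{r\geq1}P_rt^r
=R(t)\sum_{\ell\geq0}\bigl((-1)^{y+1}t^nL\bigr)^\ell
=R(t)\bigl(I+(-1)^yt^nL\bigr)^{-1}.
\]
By \eqref{eq:value} and \eqref{eq:derivative}, the right hand side is
\[
tH'(t)E(-t)\bigl(H(t)E(-t)\bigr)^{-1}=tH'(t)H(t)^{-1}.\qedhere
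\]
\end{proof}

\subsection{Ribbon tableaux}

Let $\mu$ be a partition with $\ell(\mu)$ parts, of which $m_r$ are equal to
$r$. As usual, $z_\mu\coloneqq\prod_r r^{m_r}m_r!$ and
$\powersum_\mu\coloneqq\prod_j\powersum_{\mu_j}$, where
$\powersum_r(\xvec)\coloneqq\sum_ix_i^r$. A \defin{ribbon tableau} on $D$ with
content $\mu$ is an order-preserving map $f\colon D\to\{1,\dotsc,\ell(\mu)\}$
whose fibers $f_j\coloneqq f^{-1}(j)$ are stacked ribbons with $|f_j|=\mu_j$. We
write $\RT(D,\mu)$ for the set of these.

\begin{theorem}[The cylindric Murnaghan--Nakayama rule]\label{thm:MN}
For every cylindric diagram $D$,
\[
\schurS_D(\xvec)=\sum_\mu\frac{\powersum_\mu(\xvec)}{z_\mu}
\sum_{f\in\RT(D,\mu)}\prod_{j=1}^{\ell(\mu)}(-1)^{\height(f_j)}\wdt(f_j).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:commute}, the coefficients of $H(t)$ generate a commutative
$\setQ$-algebra, and by Proposition~\ref{prop:log} it contains every $P_r$. We
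may therefore integrate the logarithmic derivative. As $H(0)=I$, this gives
$H(t)=\exp\bigl(\sum_{r\geq1}P_rt^r/r\bigr)$. Consequently, for
$\xvec=(x_1,\dotsc,x_m)$,
\[
H(x_1)\dotsm H(x_m)
=\prod_{r\geq1}\exp\Bigl(\frac{\powersum_r(\xvec)}{r}P_r\Bigr)
=\sum_\mu\frac{\powersum_\mu(\xvec)}{z_\mu}\,
P_{\mu_1}\dotsm P_{\mu_{\ell(\mu)}}.
\]
Write $D=\lambda/\kappa$ and take the $(\kappa,\lambda)$ entry. On the left we
get $\schurS_D(\xvec)$, by \eqref{eq:transfer}. On the right, the entry of
$P_{\mu_1}\dotsm P_{\mu_{\ell(\mu)}}$ is a sum over the chains \eqref{eq:chain}
whose $j$th step is a stacked ribbon with $\mu_j$ boxes. These are the elements
of $\RT(D,\mu)$, with the stated weights. Since $m$ is arbitrary, the theorem
follows.
\end{proof}

In particular, $\schurS_D$ is symmetric. Since the $P_r$ commute, the inner sum
is also unchanged if the parts of $\mu$ are taken in any other order. Placing an
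ordinary skew diagram on a large cylinder gives the classical rule.

\begin{example}
Let $y=1$, so that $n=x+1$. The map $(i,j)\mapsto i+xj$ identifies $\cyl_{x,1}$
with the chain $\setZ$, and diagrams with intervals. Every interval with
$r\geq1$ boxes is a stacked ribbon. Its weight is $-x$ if $n$ divides $r$, and
$1$ otherwise. If $d(\mu)$ is the number of parts of $\mu$ divisible by $n$, then
Theorem~\ref{thm:MN} gives
\[
\schurS_D(\xvec)=\sum_{\mu\vdash|D|}(-x)^{d(\mu)}\frac{\powersum_\mu(\xvec)}{z_\mu}.
\]
This can be checked directly. A tableau on $D$ is a weakly increasing sequence in
which no value occurs $n$ or more times. So $\schurS_D(\xvec)$ is the part of
degree $|D|$ in
\[
\prod_i\frac{1-x_i^n}{1-x_i}
=\exp\Bigl(\sum_{n\nmid r}\frac{\powersum_r(\xvec)}{r}
-x\sum_{n\mid r}\frac{\powersum_r(\xvec)}{r}\Bigr).
\]
\end{example}

\end{document}
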